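\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\dd{{\rm d}}

\begin{document}

\begin{center}
{\Large \bf Positivity bounds on the error of the Shuvaev transform at small $x$}\\[6mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Shuvaev transform gives the skewed parton distributions at small $x$ in terms of the diagonal ones. Its justification has rested on the conjecture that the input has no singularities in the right half of the moment plane, and its error has been estimated only within models. We replace the conjecture by positivity of the input, and bound the error under leading order singlet evolution. The upper bound has no free parameter and is optimal. For the gluon, after a short evolution, it is finite at $x=\xi$, where the Schwarz inequality at the hard scale says nothing. The lower bound needs one number per parton species. We also determine which sets of right-half-plane singularities are compatible with positivity.
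\end{abstract}

\section{Motivation}
Exclusive $J/\psi$ and $\Upsilon$ production probe the generalised parton distribution (GPD) of the gluon, $H_g(x,\xi)$, at $x\simeq\xi\ll1$. To relate such data to the diagonal gluon, it is common to use the Shuvaev transform \cite{Sh,SGMR}; see \cite{Flett} for a recent example.

The case for this procedure was made by Martin, Nockles, Ryskin, Shuvaev and Teubner \cite{MNRST}, who quote an accuracy of $O(\xi^2)$ at leading order (LO). They rely on a conjecture, motivated by Regge theory, that the Gegenbauer moments of the input have no extra singularities in the right-half plane. However, polynomiality permits such singularities, and many models contain them \cite{MuRa,DK,KM,KM2}. They form an infinite sequence, and every one of them contributes at $x=\xi$ with no suppression by powers of $\xi$. Evolution reduces their effect in any given model, but this yields no error bound as long as their residues are arbitrary. For this reason the most complete study of the uncertainty \cite{DWB} had to assume a size for the error at the input scale.

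Here we show that the residues are controlled by positivity. We obtain three results, all at LO.

First, the residues are averages of Wilson polynomials over a single probability measure, see (\ref{eq:dn}). For a rising power-like input this is both necessary and sufficient for the positivity condition that we use.

Second, for diagonal input partons of the usual form, the difference between the true GPD and the Shuvaev transform $H^S$ lies between two explicit series, (\ref{eq:upper}) and (\ref{eq:lower}). This is our main result. The upper bound depends on the diagonal partons alone and is attained. The lower bound needs, in addition, a limit on the {\it first} residue of the infinite sequence.

Third, the series can be bounded in closed form. For example, let the input gluon be flat or valence-like, and let the input quark singlet be flat, $x\Sigma\to N_q$. Then at every higher scale
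\be
H_g(\xi,\xi)-H^S_g(\xi,\xi)\;\le\;0.11\,N_q \qquad {\rm as}\quad \xi\to0 ,
\ee
although $H_g^S$ itself grows without limit.

\section{Description of the evolution and of the input}
We work at $p_T=0$, in the space-like region $x>\xi$, with a fixed number $n_f$ of flavours. Values at $x=\xi$ are limits from above. By $H_i$, with $i=q,g$, we mean the amplitude which conserves the proton helicity. In the usual notation this is $\sqrt{1-\xi^2}\,[H-\xi^2E/(1-\xi^2)]$, and it evolves as $H$ does. The diagonal limits are $H_q(x,0)=\Sigma(x)=\sum(q+\bar q)$ and $H_g(x,0)=xg(x)$. We put $p=0$ for quarks and $p=1$ for gluons, and drop the label $i$ where possible.

\subsection{Evolution and the Shuvaev transform}
In terms of $\tau=(2/\beta_0)\ln[\alpha_s(\mu_0^2)/\alpha_s(\mu^2)]$, with $\beta_0=11-2n_f/3$, the LO equation \cite{Ji} is
\be
\frac{\partial H_j(x)}{\partial\tau}=\lim_{\epsilon\to0}\left\{\sum_i\int_{x+\epsilon}^\infty\dd y\,V_{ji}(x,y)H_i(y)
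-\Big[C_j\ln\frac{x^2-\xi^2}{\epsilon^2}-k_j\Big]H_j(x)\right\}.
\label{eq:evol}
\ee
Here $C_q=C_F$, $C_g=C_A$, $k_q=3C_F/2$, $k_g=\beta_0/2$, and
\be
V_{qq}=C_F\frac{1+Z}{y-x},\quad V_{qg}=n_f\frac{Z+\bar Z}{y^2-\xi^2},\quad
V_{gq}=C_F(1+\bar Z),\quad V_{gg}=C_A\frac{1+Z^2+\bar Z^2}{y-x},
\label{eq:V}
\ee
with $Z=(x^2-\xi^2)/(y^2-\xi^2)$ and $\bar Z=(y-x)^2/(y^2-\xi^2)$.

All the $V_{ji}$ are non-negative. When (\ref{eq:evol}) is iterated at fixed $\epsilon$, its last term only supplies positive Sudakov factors. So the operator $K$ which evolves from $\mu_0$ to $\mu>\mu_0$ has a non-negative kernel, and this survives the limit $\epsilon\to0$. That is, {\it $K$ preserves inequalities}; compare \cite{MR,PST,Pob}.

The Shuvaev transform takes the power $x^{-s}$, where $s=\omega+1-p$, into \cite{SGMR,MNRST}
\begin{align}
P^i_\omega(x,\xi)&=\frac{\Gamma(\omega+\frac52)}{\sqrt\pi\,\Gamma(\omega+2)}\int_{-1}^1\dd\alpha\,\frac{(1-\alpha^2)^{\omega+1}}{(x-\alpha\xi)^{s}}\nonumber\\
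&=x^{-s}\,{}_2F_1\Big(\frac s2,\frac{s+1}2;\omega+\frac52;\theta^2\Big),\qquad \theta=\frac\xi x .
\label{eq:P}
\end{align}
We use the known fact that these functions evolve as the diagonal powers do \cite{Sh,SGMR,KMS}. Precisely, for ${\rm Re}\,\omega>0$, an input $P^i_\omega$ in channel $i$ gives $T_{ji}(\omega)P^j_\omega$ in channel $j$, where
\be
T(\omega)=\exp[\tau\gamma(\omega)]
\ee
and $\gamma(\omega)$ is the matrix of $z^\omega$ moments of the DGLAP splitting functions. It follows that the transform of the diagonal partons,
\be
H^S_i(x,\xi)=\int\frac{\dd\omega}{2\pi {\rm i}}\,f_i(\omega)\,P^i_\omega(x,\xi),\qquad
f_i(\omega)=\int_0^1\dd x\,x^{\omega-p}H_i(x,0),
\label{eq:HS}
\ee
with the contour to the right of $\omega=0$ and of all singularities, is an exact solution of (\ref{eq:evol}). Hence the error $H-H^S$ also evolves with $K$.

We write $X=x/\xi$ and $P^i_\omega(X)\equiv P^i_\omega(X,1)$. For real $\omega>0$ the series in (\ref{eq:P}) has positive terms, so that
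\be
X^{-s}\le P^i_\omega(X)\le r_i(\omega)\equiv P^i_\omega(1)=\frac{2^{\omega+2+p}\,\Gamma(\omega+\frac52)}{\sqrt\pi\,\Gamma(\omega+3+p)} .
\label{eq:r}
\ee

\subsection{Positivity of the input}
Our physical assumption is that at $\mu_0$ the GPDs are overlaps of wave functions \cite{PST,Pob,DFJK},
\be
H_i(x,\xi)=(1-\xi^2)^{p/2}\,{\rm Re}\,\langle\psi_i(x_-)|\psi_i(x_+)\rangle,\qquad x_\pm=\frac{x\pm\xi}{1\pm\xi}.
\label{eq:gram}
\ee
Here $\psi_i(x)$ is the state of the spectators which remain when a parton with momentum fraction $x$ is removed. At $\xi=0$ this is the usual statement that parton densities are positive. It implies the Schwarz bound \cite{PST,Rad}
\be
H_i\le U_i\equiv(1-\xi^2)^{p/2}\sqrt{H_i(x_+,0)\,H_i(x_-,0)} .
\label{eq:U}
\ee
For a density which rises at small $x$, $U_i$ is infinite at $x=\xi$.

There is also a lower bound. Regard the unit vector $\hat\psi_i=\psi_i/\|\psi_i\|$ as a function of $\eta=\ln[x/(1-x)]$, and suppose that it is continuously differentiable, with speed $\sigma_i(x)=\|\dd\hat\psi_i/\dd\eta\|$. The points $x_\pm$ are separated in $\eta$ by exactly
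\be
L=\ln\frac{x+\xi}{x-\xi}.
\ee
The ratio $H_i/U_i$ is the cosine of the angle between $\hat\psi_i(x_+)$ and $\hat\psi_i(x_-)$. As in the quantum speed limit \cite{MT}, this angle cannot exceed the length of the path which joins them. So, if $\bar\sigma_i$ is the largest speed between $x_-$ and $x_+$,
\be
H_i\;\ge\;U_i\cos\big[\min(\bar\sigma_iL,\pi)\big]\;\ge\;U_i\,\big(1-\tfrac12\bar\sigma_i^2L^2\big).
\label{eq:cos}
\ee
The speed is fixed by the $\xi^2$ term of the GPD, since $H_i/U_i=1-2\sigma_i(x)^2\theta^2+o(\xi^2)$ as $\xi\to0$. Thus the second derivative at $\xi=0$ constrains the whole region $x>\xi$.

\section{Allowed GPDs for power-like input partons}
We begin with a scale-invariant input, whose diagonal limit is $x\Sigma$ or $xg=Nx^{-\lambda}$, with $\lambda>-1$. Define
\be
a=\lambda+1-p,\qquad A=\frac a2,\qquad B=A+p+1,\qquad C=\lambda+\frac52 .
\ee
At small $x$ we have $U=N(x^2-\xi^2)^{-A}$. Our basic tool is the following identity between power series in $\theta^2$, derived in the Appendix:
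\be
\frac{\cos\nu L}{(x^2-\xi^2)^{A}}=\sum_{n\ge0}c_nW_n(\nu^2)\,\xi^{2n}P_{\lambda+2n}(x,\xi),
\label{eq:key}
\ee
\be
c_n=\frac{(A)_n(B)_n}{n!\,(C+n-1)_n},\qquad
W_n(\nu^2)={}_4F_3\left(\begin{matrix}-n,\ n+C-1,\ {\rm i}\nu,\ -{\rm i}\nu\\ \frac12,\ A,\ B\end{matrix};1\right).
\label{eq:cW}
\ee
The product $c_nW_n$ is regular at $A=0$. The $W_n$ are Wilson polynomials with parameters $(0,\frac12,A,B)$. For $A>0$ they are orthogonal with respect to the probability measure $\dd m_S\propto|\Gamma(A+{\rm i}\nu)\Gamma(B+{\rm i}\nu)|^2\dd\nu$. They obey \cite{KLS}
\be
-\nu^2W_n=t_n^+(W_{n+1}-W_n)-t_n^-(W_n-W_{n-1}),
\label{eq:rec}
\ee
\begin{align*}
t_n^+&=\frac{(n+C-1)(n+\frac12)(n+A)(n+B)}{(2n+C-1)(2n+C)},\\
t_n^-&=\frac{n(n+A-\frac12)(n+B-\frac12)(n+A+B-1)}{(2n+C-2)(2n+C-1)}.
\end{align*}

Now take $A>0$, and write a general scale-invariant input, smooth at $\theta=0$, in two ways:
\be
H=\frac{N\,\varphi(L)}{(x^2-\xi^2)^{A}}=N\sum_{n\ge0}d_n\,\xi^{2n}P_{\lambda+2n},\qquad \varphi(0)=d_0=1 .
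\label{eq:waves}
\ee
The sum is again understood as a power series in $\theta^2$. Its $n$th term is the contribution of a pole at $\omega=\lambda+2n$ in the $\xi^{2n}$ part of the Gegenbauer moments. The conjecture of \cite{MNRST} is that $d_n=0$ for $n\ge1$. In the partial wave and dual models \cite{KM,MPS} the $d_n$ are adjustable.

At small $x$, condition (\ref{eq:gram}) says that $\varphi(\eta-\eta')$ is a Gram kernel. By Bochner's theorem this holds if and only if $\varphi(L)=\int\cos\nu L\,\dd m(\nu)$ for an even probability measure $m$. Smoothness at $L=0$ means that all the moments of $m$ are finite. On comparing with (\ref{eq:key}), we find that {\it a sequence of residues is compatible with (\ref{eq:gram}) if and only if, for some such $m$,}
\be
d_n=c_n\int W_n(\nu^2)\,\dd m(\nu)\qquad\mbox{for all }n .
\label{eq:dn}
\ee
The Shuvaev transform is the case $m=m_S$. The first residue measures the speed, since
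\be
d_1=c_1-2\sigma^2,\qquad \sigma^2=\int\nu^2\,\dd m .
\ee

For a model with finitely many terms in (\ref{eq:waves}) there is a simple test. Put $\kappa_n=\int W_n^2\,\dd m_S$ and $Q=\sum_n d_nW_n/(c_n\kappa_n)$. By orthogonality, the cosine transform of $Q\,\dd m_S$ has the same Taylor series as $\varphi$. Both are analytic for real $L$, so they are equal. Hence the model satisfies (\ref{eq:gram}) if and only if the polynomial $Q$ is non-negative for real $\nu$. For two terms, (\ref{eq:rec}) gives $W_1=1-\nu^2/t_0^+$ and $c_1\kappa_1=2t_1^-$, and the condition becomes
\be
-\frac{(2A+1)(2B+1)(A+B)}{2C(C+1)}\;\le\;d_1\;\le\;0 .
\label{eq:two}
\ee
So a single extra pole can only {\it lower} the GPD relative to the Shuvaev transform.

To see the natural size of $\sigma$, consider a double distribution \cite{Rad} with a normalised, even profile $\pi(\alpha)$. At small $x$ it gives $H=N\int\dd\alpha\,\pi(\alpha)(x-\alpha\xi)^{-a}$. Expanding to order $\theta^2$,
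\be
4\sigma^2=a\,\big[1-(a+1)\langle\alpha^2\rangle\big].
\label{eq:sigma}
\ee
Thus, for $a\ge0$, every profile with $\langle\alpha^2\rangle\ge0$ has $\sigma^2\le a/4$.

\section{Bounds on the error of the Shuvaev transform}
We now drop scale invariance, and allow the input to have any $\xi$ dependence consistent with (\ref{eq:gram}). For the diagonal partons at $\mu_0$ we take
\be
H_i(x,0)=N_i\,x^{-a_i}(1-x)^{b_i}h_i(x),\qquad -1<\lambda_i<1,\quad b_i>2 .
\label{eq:input}
\ee
The $h_i$ are positive and three times continuously differentiable on $(0,1]$, with $(x\,\dd/\dd x)^k(h_i-1)=O(x^{\delta_0})$ for $k\le3$ and some $\delta_0>0$. We fix $\delta$ with $0<\delta<\min(\delta_0,1,1+\lambda_q,1+\lambda_g)$.

Let $e_n=-c_nW_n'(0)$, where the derivative is with respect to $\nu^2$; for instance $e_1=2$. With the coefficients evaluated for parton $i$, define
\be
\left\{\begin{matrix}u_{ji}(X)\\ v_{ji}(X)\end{matrix}\right\}
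=\sum_{n\ge1}\left\{\begin{matrix}c_n\\ e_n\end{matrix}\right\}T_{ji}(\lambda_i+2n)\,P^j_{\lambda_i+2n}(X).
\label{eq:uv}
\ee
We measure the error at the scale $\mu>\mu_0$, and at $x=X\xi$, by
\be
\Delta_g=H_g-H_g^S,\qquad \Delta_q=\xi\,(H_q-H_q^S).
\ee

{\it For every input which satisfies (\ref{eq:gram}) and (\ref{eq:input}), as $\xi\to0$,}
\be
\Delta_j\;\le\;\sum_iN_i\,\xi^{-\lambda_i}\big[u_{ji}(X)+O(\xi^\delta)\big].
\label{eq:upper}
\ee
{\it If also $\sigma_i(x)^2\le\sigma_i^2+O(x^\delta)$ for $0<x<1$, with constants $\sigma_i$, then}
\be
\Delta_j\;\ge\;\sum_iN_i\,\xi^{-\lambda_i}\big[u_{ji}(X)-\sigma_i^2\,v_{ji}(X)+O(\xi^\delta)\big].
\label{eq:lower}
\ee
{\it These bounds hold for each $X>1$. They are finite, and hold uniformly, for all $x\ge\xi$ provided that}
\be
2C_A\tau>\lambda_g\quad(j=g),\qquad\qquad 2C_F\tau>\max(1+\lambda_q,\lambda_g)\quad(j=q).
\label{eq:thr}
\ee
The $O(\xi^\delta)$ terms depend on $\tau$, on the diagonal input and, in (\ref{eq:lower}), on the bound for $\sigma_i(x)$. They do not otherwise depend on the GPD.

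Note that the term $n=0$ is absent from (\ref{eq:uv}). Only moments with $\omega>1$ appear, so the pole of $\gamma(\omega)$ at $\omega=0$, which drives the growth of the partons, does not amplify the error.

\subsection{Derivation}
We first establish the convergence of the series. We then compare $U$ with $H^S$ at $\mu_0$, and finally evolve the comparison.

\paragraph{Convergence.}
The terms of order $\nu^0$ and $\nu^2$ in (\ref{eq:key}) give
\be
\frac1{(X^2-1)^{A}}-P_\lambda(X)=\sum_{n\ge1}c_nP_{\lambda+2n}(X),\qquad
\frac{L^2/2}{(X^2-1)^{A}}=\sum_{n\ge1}e_nP_{\lambda+2n}(X).
\label{eq:series}
\ee
The Appendix shows that these series converge geometrically for $X>1$, and that
\be
c_n\,r_g(\lambda+2n)=O(n^{\lambda-1}),\qquad e_n\,r_g(\lambda+2n)=O(n^{\lambda-1}\ln^2n).
\label{eq:growth}
\ee

For real $\omega>0$ the off-diagonal entries of $\gamma$ are positive. Put $\bar\gamma=\max(\gamma_{qq},\gamma_{gg})$ and $\Omega^2=\gamma_{qg}\gamma_{gq}$. Expanding $T$ in the off-diagonal entries gives
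\be
0\le T_{ji}\le\gamma_{ji}\,e^{\tau\bar\gamma}\,\frac{\sinh\Omega\tau}{\Omega}\quad(j\ne i),\qquad
0\le T_{ii}-e^{\tau\gamma_{ii}}\le e^{\tau\bar\gamma}(\cosh\Omega\tau-1).
\label{eq:T}
\ee
At large $\omega$ we have $\gamma_{ii}=-2C_i\ln\omega+O(1)$, while $\gamma_{qg}$ and $\gamma_{gq}$ are $O(1/\omega)$. Also $r_q=\frac12(\omega+3)r_g$. Hence, uniformly in $X\ge1$ and up to a factor $O(\ln^2n)$, the terms of (\ref{eq:uv}) are bounded by
\be
\begin{aligned}
gg:&\quad n^{\lambda_g-1-2C_A\tau}+n^{\lambda_g-3}, &\qquad gq:&\quad n^{\lambda_q-2},\\
qq:&\quad n^{\lambda_q-2C_F\tau}, & qg:&\quad n^{\lambda_g-1-2C_F\tau}.
\end{aligned}
\label{eq:terms}
\ee
These are summable under the conditions (\ref{eq:thr}).

\paragraph{The remainders.}
For each parton choose $\lambda'<1$ such that $A'=(\lambda'+1-p)/2$ exceeds both $A$ and $0$. When one of the conditions (\ref{eq:thr}) is assumed, we take $\lambda'$ small enough for it to hold with $\lambda'$ in place of $\lambda$. This is possible since $\tau>0$. Every remainder below is bounded, for all $x>\xi$, by a multiple of
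\be
R=\theta^2x^{\delta-a}(1-\theta^2)^{-A'} .
\ee
To evolve $R$ we compare it with
\be
M(X)=P_{\lambda+2-\delta}(X)+\big[(X^2-1)^{-A'}-P_{\lambda'}(X)\big].
\ee
By (\ref{eq:r}) the first term is at least $X^{\delta-a-2}$. By (\ref{eq:series}) the bracket is a sum of the $P_{\lambda'+2n}$, $n\ge1$, with positive coefficients, and it behaves as $(X^2-1)^{-A'}$ near $X=1$. Therefore $R\le{\rm const}\cdot\xi^{\delta-a}M(X)$. Since $K$ is positive, we may evolve $M$ term by term, and the result is bounded, by the previous paragraph. So a remainder $O(R)$ in channel $i$ contributes $O(\xi^{\delta-\lambda_i})$ to $\Delta_j$.

\paragraph{The transform at $\mu_0$.}
By (\ref{eq:input}), the only singularity of $f(\omega)$ in ${\rm Re}\,\omega\ge\lambda-\delta$ is the pole $N/(\omega-\lambda)$. Three integrations by parts show that $f=O(|\omega|^{-3})$ in vertical strips. We move the contour in (\ref{eq:HS}) to ${\rm Re}\,\omega=\lambda-\delta$, and subtract the same formula at $\xi=0$. On the new contour $|P_\omega-x^{-s}|\le{\rm const}\cdot(1+|\omega|)\,\theta^2x^{\delta-a}$, by (\ref{eq:Pbound}) of the Appendix. Thus
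\be
H^S=H(x,0)+N\big[P_\lambda(x,\xi)-x^{-a}\big]+O(R).
\label{eq:est1}
\ee

\paragraph{The Schwarz bound at $\mu_0$.}
Let $\chi=(1-x)^bh(x)$ for $x<1$, and $\chi=0$ otherwise. Then $\chi-1=O(x^\delta)$ for all $x>0$. We have
\[
x_+x_-=\frac{x^2-\xi^2}{1-\xi^2},\qquad (1-x_+)(1-x_-)=\frac{(1-x)^2}{1-\xi^2}.
\]
Moreover $\sqrt{h(x_+)h(x_-)}=h(x)[1+O(\theta^2x^\delta)]$. For $x\ge2\xi$ this follows from the Taylor expansion of $\ln h$, since $x_\pm-x=O(\xi)$ and $x_++x_--2x=O(\xi^2)$. For $x<2\xi$ it holds because all three values of $h$ are $1+O(\xi^\delta)$. Since $\xi^2\le\theta^2x^\delta$ for $x<1$, we obtain
\[
U=N(x^2-\xi^2)^{-A}\,\chi(x)\,\big[1+O(\theta^2x^\delta)\big].
\]
Now $(1-\theta^2)^{-A}-1$ and $L^2(1-\theta^2)^{-A}$ are both bounded by multiples of $\theta^2(1-\theta^2)^{-A'}$. It follows that
\begin{align}
U&=H(x,0)+N\big[(x^2-\xi^2)^{-A}-x^{-a}\big]+O(R),\label{eq:est2}\\
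\bar\sigma^2L^2\,U&\le N\sigma^2L^2(x^2-\xi^2)^{-A}+O(R).\label{eq:est3}
\end{align}
In the last line we used $\bar\sigma^2\le\sigma^2+O(x^\delta)$, which holds because $x_+\le2x$.

\paragraph{Evolution.}
Subtract (\ref{eq:est1}) from (\ref{eq:est2}). The diagonal distribution cancels, and (\ref{eq:series}) gives
\be
U-H^S=N\xi^{-a}\sum_{n\ge1}c_nP_{\lambda+2n}(X)+O(R).
\label{eq:diff}
\ee
At $\mu_0$ we have $H-H^S\le U-H^S$. Applying $K$ term by term, which is allowed by absolute convergence, we obtain (\ref{eq:upper}). By (\ref{eq:cos}), (\ref{eq:est3}) and (\ref{eq:series}), $H-H^S$ is bounded below by the right-hand side of (\ref{eq:diff}) with $c_n$ replaced by $c_n-\sigma^2e_n$. Applying $K$ gives (\ref{eq:lower}). This completes the derivation.

\subsection{Optimality}
The input $H_i=U_i$ satisfies (\ref{eq:gram}), and by (\ref{eq:diff}) it gives equality in (\ref{eq:upper}). So the functions $u_{ji}$ cannot be lowered.

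The input $H_i=U_i\cos\sigma_iL$ corresponds to $\hat\psi_i=(\cos\sigma_i\eta,\sin\sigma_i\eta)$, which has constant speed $\sigma_i$. It exceeds $U_i(1-\sigma_i^2L^2/2)$ by at most $U_i\sigma_i^4L^4/24\le{\rm const}\cdot\sigma_i^4\xi^{-a}M$. So (\ref{eq:lower}) is attained up to terms of order $\sigma_i^4$ in the square bracket.

For $A>0$ these extremal shapes have, at small $x$, the form given by a double distribution. Indeed Feynman's parameter formula expresses $(x^2-\xi^2)^{-A}\cos\sigma L$ through the profile
\[
\pi(\alpha)\propto(1-\alpha^2)^{A-1}\cos\Big(\sigma\ln\frac{1+\alpha}{1-\alpha}\Big).
\]

Some information such as $\sigma_i$ is needed for a useful lower bound. The inputs $U_i\exp(-\sigma^2L^2/2)$ satisfy (\ref{eq:gram}) and share the same diagonal partons. Yet, by dominated convergence, the evolved GPDs tend to zero as $\sigma\to\infty$.

Finally, the need for a minimum length of evolution is real. For $A>0$ the first estimate in (\ref{eq:growth}) is the true order of the terms, and $T_{ii}\ge e^{\tau\gamma_{ii}}$. Hence $u_{gg}$ diverges as $X\to1$ if $2C_A\tau\le\lambda_g$, and $u_{qq}$ diverges if $2C_F\tau\le1+\lambda_q$. For the gluon the condition is mild. It is automatic for $\lambda_g\le0$, and for $\lambda_g=0.2$ and $n_f=3$ it asks that $\alpha_s$ should fall by $14\%$. For quarks with $\lambda_q=0$ the coupling must fall by a factor of $5.4$. So, at the scales of diffractive experiments, our bounds control the gluon at $x=\xi$, but the quarks only at $x>\xi$.

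\subsection{The gluon at $x=\xi$}
Suppose first that $\lambda_q,\lambda_g\le0$, and that the speeds are bounded as in (\ref{eq:lower}). Then $\Delta_g$ stays bounded as $\xi\to0$. On the other hand $H_g^S(\xi,\xi)$ has the double logarithmic growth $\exp\big(2\sqrt{2C_A\tau\ln(1/\xi)}\big)$, up to powers of $\ln(1/\xi)$ \cite{DLA}. So the relative error of the transform falls faster than any power of $1/\ln(1/\xi)$, whatever the higher singularities may be. If instead one of the $\lambda_i$ is positive, the error and $H_g^S$ grow with the same power of $1/\xi$, and the bounds on the relative error tend to constants.

The series can be bounded in closed form when $\lambda_g\le0\le\lambda_q\equiv\lambda$ and $n_f\le5$. For the gluon input $c_n\le0$ for $n\ge1$, so $u_{gg}\le0$. For the quark input we need $T_{gq}(\omega)$ at $\omega\ge2$. Every entry of $\gamma$ decreases with $\omega$, and
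\[
\gamma_{qq}(2)=-\frac{25}9,\qquad \gamma_{gg}(2)=-\frac{21}5-\frac{n_f}3,\qquad \gamma_{qg}(2)\,\gamma_{gq}(2)=\frac{49n_f}{270}<1 .
\]
Therefore (\ref{eq:T}) gives
\be
T_{gq}(\omega)\le\gamma_{gq}(\omega)\,G(\tau),\qquad G(\tau)=e^{-25\tau/9}\sinh\tau<0.1355,
\label{eq:G}
\ee
where the maximum of $G$ is at $\tanh\tau=9/25$. Thus $u_{gq}(1)\le G(\tau)J(\lambda)$, with
\[
J(\lambda)=\sum_{n\ge1}c_n\,\gamma_{gq}(\lambda+2n)\,r_g(\lambda+2n),\qquad
\gamma_{gq}(\omega)=C_F\Big(\frac2\omega-\frac2{\omega+1}+\frac1{\omega+2}\Big).
\]
This sum is just the kernel $V_{gq}$, at $x=\xi=1$, applied to the first series in (\ref{eq:series}). With $z=(y-1)/(y+1)$ the kernel is $C_F(1+z)$, and for $\lambda>0$
\begin{align}
J(\lambda)&=\frac{C_F}{2^{\lambda}}\int_0^1\dd z\,(1+z)\,z^{-A}(1-z)^{\lambda-1}-\gamma_{gq}(\lambda)\,r_g(\lambda)\nonumber\\
&=\frac{C_F\,\Gamma(\lambda)\,\Gamma(\frac{1-\lambda}2)}{2^\lambda\,\Gamma(\frac{3+\lambda}2)}-\gamma_{gq}(\lambda)\,r_g(\lambda).
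\end{align}
The poles at $\lambda=0$ cancel, leaving $J(0)=C_F(4\ln2-\frac{13}6)\simeq0.808$. Also $J(0.2)\simeq1.13$. We arrive at
\be
H_g(\xi,\xi,\mu^2)\;\le\;H_g^S(\xi,\xi,\mu^2)+\big[J(\lambda_q)\,G(\tau)+O(\xi^\delta)\big]\,\xi\Sigma(\xi,\mu_0^2).
\label{eq:closed}
\ee
At all scales the coefficient $JG$ is below $0.11$ for $\lambda_q=0$, and below $0.16$ for $\lambda_q=0.2$.

For flat inputs, $\lambda_q=\lambda_g=0$, we can treat the lower bound in the same way. Take $\sigma_g=0$ and $\sigma_q^2=\frac14$, which by (\ref{eq:sigma}) covers all profiles with $\langle\alpha^2\rangle\ge0$. The second series in (\ref{eq:series}) gives
\[
\sum_{n\ge1}e_n\,\gamma_{gq}(2n)\,r_g(2n)=\frac{C_F}2\int_0^1\dd z\,\frac{(1+z)\ln^2z}{\sqrt z\,(1-z)}=C_F\big[14\zeta(3)-8\big].
\]
The ratio $e_n/c_n$ increases with $n$ (see the Appendix) from $e_1/c_1=20/3$. So all the $c_n-e_n/4$ are negative, and (\ref{eq:G}) may be used again. The result is
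\be
-C_F\Big(\frac72\zeta(3)+\frac16-4\ln2\Big)G(\tau)\;\le\;\frac{\Delta_g}{N_q}\;\le\;C_F\Big(4\ln2-\frac{13}6\Big)G(\tau),
\label{eq:band}
\ee
up to $O(\xi^\delta)$. At every scale this band lies within $-0.29<\Delta_g/N_q<0.11$.

\section{Comparison with other approaches}
The idea of evolving a Schwarz bound from the input scale is due to Martin and Ryskin \cite{MR}. They evolved numerically the weaker, arithmetic mean, bound with gluons only, and saw that the dependence on the input fades. The geometric mean (\ref{eq:U}) and the stability of positivity under evolution are from \cite{PST,Pob,Rad}. What we add is the optimal bound in analytic form, with quark--gluon mixing and referred to the Shuvaev transform; the condition for it to be finite at $x=\xi$; and the lower bound.

That evolution drives a given model towards the Shuvaev form is well known \cite{SGMR,MuRa,DK}, and has recently been discussed in terms of the profile of the double distribution \cite{Had}. Our bounds hold for all the allowed inputs at once. This requires control of the whole sum over $n$, and the divergence of $u_{qq}$ shows that the damping of each term is not enough.

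Dutrieux, Winn and Bertone \cite{DWB} set the GPD equal to the diagonal distribution at $\mu_0=1$~GeV, assumed an error of $60\%$ at $x=\xi$ which falls exponentially with $x/\xi$, and evolved it at LO. They found gluon uncertainties of $10$--$20\%$ for $J/\psi$ and $2$--$4\%$ for $\Upsilon$ production. They stress that the input error has to be chosen by hand. In (\ref{eq:upper}) there is no such choice, and in (\ref{eq:lower}) an unknown function is reduced to one number per parton. We have not evaluated the $O(\xi^\delta)$ terms for a global fit. They are not needed in a numerical application, since $K$ applied to (\ref{eq:U}) and (\ref{eq:cos}) gives bounds which are exact at finite $\xi$.

Kumeri\v{c}ki and M\"uller \cite{KM,KM2} regard the transform as one model among many, and fit the non-leading partial waves to data. Equations (\ref{eq:dn}) and (\ref{eq:two}) give the range of these parameters which is compatible with (\ref{eq:gram}). They also showed that the transform disagrees with NLO evolution in the $\overline{\rm MS}$ scheme by an amount which is not $O(\xi)$ \cite{KM2}. We make no claim at NLO, where neither (\ref{eq:gram}) nor the positivity of the kernel is guaranteed.

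\section{Conclusions}
At LO, and at $p_T=0$, the use of the Shuvaev transform for the gluon does not require the absence of singularities in the right-half plane. Positivity of the input ties all their residues to one probability measure. Their combined effect after evolution is bounded above by (\ref{eq:upper}), with no new parameter, and below by (\ref{eq:lower}), once the first residue is limited.

In general the error is not $O(\xi^2)$. Its size is set by the {\it input} densities at $x\sim\xi$, and it does not share the growth which evolution gives to the gluon. For flat or valence-like inputs with bounded speed, the transform therefore becomes exact for $H_g(\xi,\xi)$ as $\xi\to0$. For rising inputs a finite, calculable, uncertainty remains. For the quark singlet at $x=\xi$ no comparable bound follows from (\ref{eq:gram}) until the evolution is very long.

\section*{Appendix: The expansion coefficients}
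We first derive (\ref{eq:key}). Let $w=\xi^2/(x^2-\xi^2)=\sinh^2(L/2)$. The Pfaff transformation of (\ref{eq:P}) gives
\[
\xi^{2n}P_{\lambda+2n}=(x^2-\xi^2)^{-A}\,\Phi_n,\qquad \Phi_n=w^n\,{}_2F_1(A+n,B+n;C+2n;-w).
\]
Powers of $w$ have an expansion of the Burchnall--Chaundy type \cite{BC},
\be
w^k=\sum_{n\ge k}\frac{(A+k)_{n-k}(B+k)_{n-k}}{(n-k)!\,(C+n+k-1)_{n-k}}\,\Phi_n .
\label{eq:BC}
\ee
It is enough to check $k=0$, since the shift $(A,B,C)\to(A+k,B+k,C+2k)$ gives the rest. For $l\ge1$ the coefficient of $w^l$ on the right is then
\[
(-1)^l(A)_l(B)_l\sum_{n=0}^l\frac{(-1)^n\,(C+2n-1)}{n!\,(l-n)!\,(C+n-1)_{l+1}} .
\]
The summand equals $(y_n-y_{n+1})/l$, where $y_n=(-1)^n/[(n-1)!\,(l-n)!\,(C+n-1)_l]$ and $y_0=y_{l+1}=0$. So the sum vanishes, as required. Inserting (\ref{eq:BC}) in $\cos\nu L={}_2F_1({\rm i}\nu,-{\rm i}\nu;\frac12;-w)$ gives (\ref{eq:key}) and (\ref{eq:cW}). Related connections between conformal blocks and Wilson polynomials are known in conformal field theory \cite{HvR}.

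Next we bound $P_\omega$. With $\rho=\xi/(x+\sqrt{x^2-\xi^2})\le\theta$, a quadratic transformation of (\ref{eq:P}) gives
\be
P_\omega=x^{-s}(1+\rho^2)^s\sum_{k\ge0}\frac{(-p-\frac12)_k}{k!}\,\frac{(s)_k}{(\omega+\frac52)_k}\,\rho^{2k}.
\label{eq:rho}
\ee
For ${\rm Re}\,\omega>-1$ we have $|(s)_k|\le|(\omega+\frac52)_k|$. Also $\sum_{k\ge1}|(-p-\frac12)_k|/k!=1+p$. So the sum in (\ref{eq:rho}) differs from unity by at most $2|\rho|^2$. Hence, in any vertical strip of finite width in ${\rm Re}\,\omega>-1$, and for all $x\ge\xi$,
\be
|x^sP_\omega|\le{\rm const},\qquad |x^sP_\omega-1|\le{\rm const}\cdot(1+|\omega|)\,\theta^2 .
\label{eq:Pbound}
\ee

We turn to the growth of the coefficients. From (\ref{eq:r}) and (\ref{eq:cW}),
\be
c_n\,r_g(\lambda+2n)=r_g(\lambda)\,\frac{4n+2\lambda+3}{2\lambda+3}\;
\frac{(A)_n\,(B)_n\,(\lambda+\frac32)_n}{n!\,(\frac\lambda2+2)_n\,(\frac\lambda2+\frac52)_n}.
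\ee
Since $A+B=\lambda+2$ for both partons, this behaves as a constant times $n^{\lambda-1}$, and the constant is positive for $A>0$. For $\ell_n=e_n/c_n=-W_n'(0)$, the recurrence (\ref{eq:rec}) and $W_n(0)=1$ give
\[
t_n^+(\ell_{n+1}-\ell_n)=1+t_n^-(\ell_n-\ell_{n-1}),\qquad \ell_0=0 .
\]
For $A>0$ the $t_n^\pm$ are non-negative, so $\ell_n$ increases. In general $t_n^+\sim n^2/4$ and $t_n^-/t_n^+=1-1/n+O(n^{-2})$. Thus $D_n=n(\ell_{n+1}-\ell_n)$ satisfies $D_n=[1+O(n^{-2})]D_{n-1}+O(1/n)$, which gives $D_n=O(\ln n)$ and $\ell_n=O(\ln^2n)$. At $A=0$ the same argument applies to the finite limits of $A\ell_n$ and $c_n/A$. This proves (\ref{eq:growth}).

In particular $c_n$ and $e_n$ are bounded by $4^{-n}$ times a power of $n$. By (\ref{eq:rho}), $P_{\lambda+2n}(X)$ is $(2\rho)^{a+2n}$ times an analytic function of modulus at most $3$ in $|\rho|<1$. So, after division by $(2\rho)^a$, the series (\ref{eq:series}) converge geometrically on compact subsets of this disc. Their left-hand sides are also analytic there, because $(X^2-1)^{-A}=(2\rho)^a(1-\rho^2)^{-a}$ and $L=2\ln[(1+\rho)/(1-\rho)]$. The equality of the power series therefore proves (\ref{eq:series}) for all $X>1$.

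\end{document}
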